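# Conductivity anisotropy of the two-dimensional electron gas with spin-orbit coupling and impurities of finite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashba and Dresselhaus couplings together make the Fermi contours of a two-dimensional electron gas anisotropic. For point scatterers the Boltzmann conductivity is nevertheless known to be isotropic. We determine the leading anisotropy for general rotationally symmetric, spin-independent impurities. For weak coupling and a smooth scattering kernel, the second and fourth orders cancel. The sixth order is proportional to $\alpha\beta(\alpha^2-\beta^2)^2$, and we obtain its coefficient in closed form. When the impurity range reaches the spin precession length, the anisotropy grows to order $m\alpha\beta/\hbar^2\varepsilon_f$, and we derive the crossover between these regimes. The trilinear Dresselhaus term gives a further second-order contribution, fixed by the energy dependence of the transport time. None of these effects requires phase coherence or a magnetic field.

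## I. Introduction

Spin-orbit coupling in semiconductor quantum wells can be tuned by a gate, so it is natural to look for its signature in the ordinary resistance. In a zinc-blende well grown along $[001]$, the leading couplings are the Rashba term [1] and the linear Dresselhaus term [2],

$$
\mathcal H_R=\alpha(k_x\sigma^y-k_y\sigma^x),\qquad
\mathcal H_D=\beta(k_y\sigma^y-k_x\sigma^x). \tag{1}
$$

Together they distinguish the directions $[110]$ and $[1\bar10]$, which we label 1 and 2. We study the resulting conductivity anisotropy,

$$
\Delta=\frac{\sigma_{11}-\sigma_{22}}{\sigma_{11}+\sigma_{22}}=\frac{\sigma_{xy}}{\sigma_{xx}}. \tag{2}
$$

Schliemann and Loss [3] posed this problem. For point scatterers and $|\alpha|\ll\beta$ they reported $\Delta=-\frac78\,m\alpha\beta/\hbar^2\varepsilon_f$, where $\varepsilon_f$ is the Fermi energy. Their distribution function, however, solves the Boltzmann equation only approximately [4,5]. Trushin and Schliemann [4] found the exact solution for point scatterers and $\varepsilon_f>0$. It gives $\Delta=0$ for all $\alpha$ and $\beta$.

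Chalaev and Loss [6] then showed that, for $\delta$-correlated disorder, an anisotropy arises from quantum interference. It has relative order $(k_fl)^{-2}$, with $l$ the mean free path, and disappears with dephasing. Recently Gornyi and Khaetskii [7] proved semiclassical isotropy for a Rashba gas in an in-plane Zeeman field, again with point scatterers. They also review numerical work in which long-range disorder restores an anisotropy when such a field is present. Impurities that are themselves anisotropic were treated by Tokura [8]. To our knowledge, the zero-field anisotropy for isotropic impurities of finite range has not been determined.

Here we solve that problem to leading order in two limits, weak spin-orbit coupling and small-angle scattering. Both results hold for any ratio $\alpha/\beta\ne\pm1$. They show that the Boltzmann conductivity is generically anisotropic, and that point scatterers are an exceptional case.

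We use three ideas from earlier work. The first is the variational principle of transport theory [9]. The second is the view of linear spin-orbit coupling as a non-Abelian gauge field (see Tokatly [10]), which suggests the low-order cancellations. The third is the observation of Gornyi, Dmitriev, and Kachorovskii [11] that smooth disorder suppresses transitions between spin-split bands.

Section II fixes the notation, and Sec. III gives an exact identity that controls our expansions. The results are presented in Sec. IV and discussed in Sec. V. Two appendices contain the longer calculations.

## II. Spectrum, spin texture, and Fermi contours

We set $\hbar=m=1$. After a constant spin rotation the Hamiltonian is

$$
\mathcal H(\vec k)=\frac{k^2}{2}+\vec b(\vec k)\cdot\vec\sigma,\qquad
\vec b=(a_1k_1,a_2k_2,0),\qquad a_{1,2}=\beta\pm\alpha . \tag{3}
$$

We assume $\alpha^2\neq\beta^2$, zero temperature, and $\varepsilon_f=k_f^2/2>0$.

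Let $\hat k=(\cos\varphi,\sin\varphi)$, with $\varphi$ measured from axis 1, and let a dot denote $d/d\varphi$. The length $s$ and the direction $\psi$ of $\vec b(\hat k)$ satisfy

$$
se^{i\psi}=\beta e^{i\varphi}+\alpha e^{-i\varphi},\qquad
s^2=\alpha^2+\beta^2+2\alpha\beta\cos2\varphi, \tag{4}
$$

$$
\dot\psi=\frac{a_1a_2}{s^2},\qquad
s^2+\dot s^2+s^2\dot\psi^2=a_1^2+a_2^2 . \tag{5}
$$

The band $\mu=\pm$ has energy $\varepsilon_\mu=k^2/2+\mu ks$ and spin direction $\mu(\cos\psi,\sin\psi,0)$. Its Fermi contour is

$$
k_\mu=K-\mu s,\qquad K=\sqrt{k_f^2+s^2}. \tag{6}
$$

On both contours the radial velocity is $K$ and the speed is $v=(K^2+\dot s^2)^{1/2}$. The line element is $k_\mu v\,d\varphi/K$.

## III. Boltzmann theory for impurities of finite range

For impurities of density $\nu$ and potential $V$, define $w(q^2)=2\pi\nu|V(q)|^2$. We take $w$ to be positive. In the Born approximation the collision operator is

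$$
(C\chi)(\vec k,\mu)=\sum_{\mu'}\int\!\frac{d^2k'}{(2\pi)^2}\,
\delta(\varepsilon_f-\varepsilon_{\mu'})\,w(|\vec k-\vec k'|^2)\,T\,
[\chi(\vec k,\mu)-\chi(\vec k',\mu')], \tag{7}
$$

where $T=\frac12[1+\mu\mu'\cos(\psi-\psi')]$ is the spin overlap. The operator $C$ is symmetric and nonnegative in the scalar product

$$
(\chi,\tilde\chi)=\sum_\mu\int\frac{d\varphi}{(2\pi)^2}\,\frac{k_\mu}{K}\,\chi\tilde\chi . \tag{8}
$$

The linearized Boltzmann equation gives $\sigma_{ij}=e^2(v_i,C^{-1}v_j)$, where $C$ is inverted on functions odd in $\vec k$. By reflection symmetry this tensor is diagonal in the axes 1 and 2. Completing the square gives, for any odd trial function $\chi$,

$$
\frac{\sigma_{jj}}{e^2}=2(v_j,\chi)-(\chi,C\chi)+(r,C^{-1}r),\qquad r=C\chi-v_j . \tag{9}
$$

This is the variational principle with its remainder retained. We add three remarks.

(i) Gauss's theorem gives $(v_i,k_j)=n\delta_{ij}$, where $n$ is the density. For any constant $\Gamma\neq0$, the choice $\chi=k_j/\Gamma$ therefore yields the exact relation

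$$
\sigma_{jj}=\frac{e^2}{\Gamma^2}\left[2\Gamma n-R_j+(r_j,C^{-1}r_j)\right], \tag{10}
$$

with $R_j=(k_j,Ck_j)$ and $r_j=Ck_j-\Gamma v_j$. Without spin-orbit coupling we may take $\Gamma=1/\tau$, the transport rate. Then $r_j=0$ and $R_j=n/\tau$.

(ii) To count orders, multiply $\alpha$ and $\beta$ by a common factor $\eta$. The overlap $T$ does not depend on $\eta$. Since $\psi$ is strictly monotonic, $T$ is positive almost everywhere, so only constants are annihilated by $C$. Moreover, $C$ is a strictly positive multiplication operator minus a compact operator. It therefore has a bounded inverse on odd functions, even at $\eta=0$. For smooth $w$, the conductivity is consequently smooth in $\eta$. It is also even, because $\eta\to-\eta$ only exchanges the band labels.

(iii) Equation (7) describes the leading weak-disorder term, with the spin splitting larger than the level broadening. This limit is understood to be taken first.

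## IV. Conductivity anisotropy

### A. The case of weak spin-orbit coupling

Let $w(z)$ be smooth in $z=q^2$, including at $z=0$. Define the average over the scattering angle at energy $\varepsilon$ by

$$
\langle g\rangle_\theta=\int_0^{2\pi}\frac{d\theta}{2\pi}\,g\big(4\varepsilon(1-\cos\theta)\big).
$$

Our first result is

$$
\boxed{\;\Delta=-\,\alpha\beta(\alpha^2-\beta^2)^2\,\frac{I[w]}{\langle zw\rangle_\theta}+O(\eta^8)\;} \tag{11}
$$

where

$$
I[w]=\frac{16}{45}\frac{d}{d\varepsilon}\Big\langle\partial_z^4(z^3w)+\partial_z^3(z^2w)\Big\rangle_\theta
-\frac{2}{15}\frac{d^2}{d\varepsilon^2}\Big\langle\partial_z^2(z^2w)\Big\rangle_\theta \tag{12}
$$

and all quantities are evaluated at $\varepsilon=\varepsilon_f$.

The derivation uses two expansions, proved in Appendix A. First, there are constants $\Gamma=1/\tau+O(\eta^2)$ and $\lambda$, both independent of $j$, such that

$$
r_j=\lambda\,\mu\,\frac{a_1^2a_2^2}{s}\,\hat k_j+O(\eta^4). \tag{13}
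$$

Second,

$$
\frac{R_1-R_2}{R_1+R_2}=\alpha\beta\,a_1^2a_2^2\,\frac{I[w]}{\langle zw\rangle_\theta}+O(\eta^8). \tag{14}
$$

Since $r_j$ is of third order, the last term of Eq. (10) is of the same order as Eq. (14). It involves the inverse of a general collision operator. We now show that its leading part is nevertheless the same for $j=1$ and $j=2$.

At this order we may set $\eta=0$ in $C$ and in the scalar product. We write

$$
(r_j,C^{-1}r_j)=\max_\chi\,[2(r_j,\chi)-(\chi,C\chi)] .
$$

At $\eta=0$ the operator $C$ commutes with the exchange of the bands. The maximizer thus has the form $\chi=\mu s\,g(\varphi)$, with $g=\sum_{l\ \rm odd}g_le^{il\varphi}$ real. By Eq. (13), $(r_j,\chi)\propto\int\hat k_j\,g\,d\varphi$. Summing over $\mu,\mu'$ and using Eq. (4), we find

$$
(\chi,C\chi)\propto\iint d\varphi\,d\varphi'\,w\,\big|se^{i\psi}g-s'e^{i\psi'}g'\big|^2
\propto\sum_{l\ \rm even}\Gamma_l\,|\beta g_{l-1}+\alpha g_{l+1}|^2. \tag{15}
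$$

Here primed functions are evaluated at $\varphi'$, and $\Gamma_l=\langle w\,(1-\cos l\theta)\rangle_\theta$.

Only the term $l=0$ could couple positive and negative harmonics of $g$, and $\Gamma_0=0$. The form (15) is therefore invariant under the Hilbert transform $g_l\to-i\,\mathrm{sign}(l)\,g_l$. This orthogonal map sends $\cos\varphi$ to $\sin\varphi$, so it carries the maximization problem for $j=1$ into that for $j=2$. The two maxima are equal. Equations (10) and (14), together with evenness in $\eta$, now give Eq. (11).

For point scatterers $w$ is constant and $I=0$, in agreement with Ref. [4]. Using $\langle z\rangle_\theta=4\varepsilon$ and $\langle z^2\rangle_\theta=24\varepsilon^2$, one also finds $I[z]=0$ but $I[z^2]=128$. Thus $I$ is a nonzero linear functional, and the sixth order survives for generic impurities.

For example, the Gaussian kernel $w\propto e^{-q^2d^2}$ gives

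$$
\Delta\simeq-\frac{\alpha\beta(\alpha^2-\beta^2)^2d^4}{\varepsilon_f}\times
\begin{cases}16,&k_fd\ll1,\\ 6,&k_fd\gg1.\end{cases} \tag{16}
$$

The second line follows from $\langle g\rangle_\theta\simeq(\pi k_f)^{-1}\int_0^\infty g(q^2)\,dq$. The factor $d^4$ suggests a much larger effect when $sd$ is of order one, the regime we consider next.

### B. The case of small-angle scattering

We now keep $w$, $\alpha$, and $\beta$ fixed and expand in $1/k_f$, with no expansion in $sd$. We assume that $w$ is continuous, is smooth for $z>0$, and decreases rapidly at infinity together with its derivatives. A cusp at $q=0$ is allowed. This includes screened remote donors, for which $w\propto e^{-2qd}/(q+q_{\rm TF})^2$.

The two Fermi contours are a radial distance $2s$ apart. The impurities enter only through the functions

$$
G(s)=\frac{\int_0^\infty dq\,q^2\,w(q^2+4s^2)}{\int_0^\infty dq\,q^2\,w(q^2)},\qquad
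N(s)=\int_0^s dt\,t\,[1-G(t)] . \tag{17}
$$

Let $\langle\cdot\rangle_\varphi$ denote the average over $\varphi$. Appendix B shows that

$$
\boxed{\;\Delta=-\frac{4\alpha\beta-3\langle\dot\psi^2N(s)\cos2\varphi\rangle_\varphi+M_1-M_2}{2\varepsilon_f}+O(k_f^{-3})\;} \tag{18}
$$

where

$$
M_1=\min_f\Big\langle(\dot f-2s\sin\varphi)^2+\dot\psi^2G(s)f^2\Big\rangle_\varphi . \tag{19}
$$

The minimum is over periodic functions, and $M_2$ is defined with $\cos\varphi$ in place of $\sin\varphi$. We evaluate Eq. (18) in three situations.

(i) *Unsuppressed interband scattering.* Here $G\to1$ and $N\to0$. The function $f=-s\cos\varphi$ satisfies $\dot f-2s\sin\varphi=-a_2^2\sin\varphi/s$ and solves the Euler equation of Eq. (19). It gives $M_1=a_2^2$, and similarly $M_2=a_1^2$. Since $a_2^2-a_1^2=-4\alpha\beta$, the numerator of Eq. (18) vanishes, as Sec. IV A requires.

(ii) *Suppressed interband scattering.* For a range $d\gg\big||\alpha|-|\beta|\big|^{-1}$ we have $G\to0$ and $N\to s^2/2$. Also $M_j\to0$, because $s\sin\varphi$ and $s\cos\varphi$ are derivatives of periodic functions. Let $\xi$ be whichever of $\alpha/\beta$ and $\beta/\alpha$ has modulus below one. The Poisson integral $\langle s^{-2}\cos2\varphi\rangle_\varphi=-\xi/|a_1a_2|$ gives, with units restored,

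$$
\Delta\simeq-\frac{11-3\xi^2}{4}\,\frac{m\alpha\beta}{\hbar^2\varepsilon_f}. \tag{20}
$$

This limit is independent of the strength and shape of the impurity potential.

(iii) *The crossover for $|\alpha|\ll\beta$.* At $\alpha=0$ the minimizer in Eq. (19) is $f=-f_0\cos\varphi$, with $f_0=2\beta/(1+G)$. Here and below, $G$ and its derivative $G'$ are taken at $s=\beta$. To first order in $\alpha$,

$$
s=\beta+\alpha\cos2\varphi,\qquad \dot\psi^2=1-\frac{4\alpha}{\beta}\cos2\varphi .
$$

By stationarity we may keep the unperturbed minimizers, which gives

$$
M_1-M_2=2\alpha(f_0-2\beta)+\frac{\alpha f_0^2}{2}\Big(G'-\frac{4G}{\beta}\Big).
$$

In addition,

$$
\langle\dot\psi^2N\cos2\varphi\rangle_\varphi=\frac{\alpha\beta}{2}(1-G)-\frac{2\alpha}{\beta}N(\beta).
$$

Hence $\Delta\simeq-F\alpha\beta/\varepsilon_f$, with

$$
F=\frac{11}{4}+\frac{3G}{4}-\frac{3}{\beta^2}\int_0^\beta dt\,t\,G(t)-\frac{6G+2G^2-\beta G'}{(1+G)^2}. \tag{21}
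$$

For the Gaussian kernel, $G=e^{-y}$ with $y=4\beta^2d^2$, and

$$
F=\frac{11}{4}+\frac{3G}{4}-\frac{3(1-G)}{2y}-\frac{2G(3+G+y)}{(1+G)^2}. \tag{22}
$$

This function tends to $11/4$ at large $y$. At small $y$ the constant and linear terms cancel, leaving $F\simeq3y^2/8=6\beta^4d^4$. This reproduces the second line of Eq. (16), which was obtained by an independent expansion.

### C. The trilinear Dresselhaus term

We now add

$$
\mathcal H_D^{(3)}=\gamma(\sigma^xk_xk_y^2-\sigma^yk_yk_x^2) \tag{23}
$$

and count $\gamma$ as being of order $\eta$. We take $w$ as in Sec. IV A and assume $|\gamma|k_f^2\ll\min(|a_1|,|a_2|)$. The spin-orbit field then has no zero on the Fermi circle, and $C^{-1}$ remains bounded. Equation (10) still holds.

To first order in $\eta$, the residual $r_j$ is the expectation value of a matrix linear in $\alpha,\beta,\gamma$. The $\alpha$ and $\beta$ parts of this matrix vanish by Eq. (A2). At second order, the last term of Eq. (10) therefore contributes only $O(\gamma^2k_f^2)$ to $\Delta$.

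Appendix A 3 shows that, at the same order, $R_1-R_2$ equals its value for a spin-degenerate band with dispersion

$$
\tfrac12\left[(1+\delta)k_1^2+(1-\delta)k_2^2\right],\qquad\delta=4\alpha\gamma . \tag{24}
$$

Rescale the momenta so that this band becomes circular. Let $z$ and $\vartheta$ be the squared length and the direction of the rescaled momentum transfer. To first order in $\delta$ the Jacobian is one, and

$$
q^2=z(1-\delta\cos2\vartheta),\qquad q_1^2-q_2^2=z(\cos2\vartheta-\delta).
$$

Averaging $w(q^2)(q_1^2-q_2^2)$ gives

$$
\frac{R_1-R_2}{R_1+R_2}=-\delta\left(1+\frac{\langle z^2\partial_zw\rangle_\theta}{2\langle zw\rangle_\theta}\right).
$$

Since $1/\tau\propto\langle zw\rangle_\theta/\varepsilon$, we have $d\ln\tau/d\ln\varepsilon=-\langle z^2\partial_zw\rangle_\theta/\langle zw\rangle_\theta$. With units restored,

$$
\boxed{\;\Delta=\frac{m^2}{\hbar^4}\left[2\Big(2-\frac{d\ln\tau}{d\ln\varepsilon}\Big)\alpha\gamma+O(\gamma^2k_f^2)\right]+O(\eta^4)\;} \tag{25}
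$$

The derivative is taken at $\varepsilon_f$ for a fixed impurity potential. The leading term does not depend on $\beta$. For point scatterers it equals $4m^2\alpha\gamma/\hbar^4$, so the isotropy found in Ref. [4] does not survive the trilinear term.

## V. Summary and discussion

The isotropy of the Boltzmann conductivity of a Rashba-Dresselhaus gas depends on two idealizations: point scatterers and spin-orbit coupling linear in momentum. We have calculated the leading anisotropy when either one is removed.

For linear coupling and a smooth kernel, the isotropy persists through fourth order and generically fails at sixth order, Eq. (11). For long-range impurities the anisotropy grows according to Eqs. (18) and (21) and saturates at Eq. (20). The scale $m\alpha\beta/\hbar^2\varepsilon_f$ proposed in Ref. [3] is thus realized by smooth disorder, with limiting coefficient $11/4$ at $|\alpha|\ll\beta$.

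As an illustration, take the parameters used in Ref. [3]: $m=0.067m_0$, $\varepsilon_f=10$ meV, and $\beta=10$ meV nm. Then $y=1$ corresponds to $d\approx57$ nm and $k_fd\approx7.5$. Equation (22) gives $F\approx0.36$, so that $\Delta\approx-8\times10^{-4}$ at $\alpha=\beta/4$. For short-range impurities, Eq. (11) is very small and Eq. (25) is normally the relevant contribution. All these terms are odd in $\alpha$ and reverse sign with the Rashba field.

The results are asymptotically exact within the Born-Boltzmann equation (7). We do not claim that the error terms are uniform as $\alpha\to\pm\beta$, where the contours touch and an additional spin component is conserved [12]. Equations (11) and (25) were derived for kernels smooth in $q^2$, whereas Eq. (18) also covers remote Coulomb impurities. Band nonparabolicity and the interference corrections of Ref. [6] are separate contributions and are not included.

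## Appendix A: Expansion in the spin-orbit coupling

The Taylor coefficients of $\delta(\varepsilon-\mathcal H)$ in $\eta$ are the distributions $(-\vec b\cdot\vec\sigma)^l\delta^{(l)}(\varepsilon-k^2/2)/l!$. Their Laplace transforms in $\varepsilon$ are the Taylor coefficients of $e^{-u\mathcal H}$. At positive energies the integrals below are smooth in the energies and in $\eta$, by Eq. (6). We may therefore expand their Laplace transforms and invert term by term. Only bounded momentum transfers matter at the Fermi energy, so $w$ may be cut off smoothly at large $z$.

### 1. The residual $r_j$

Choose $U$ with $2\partial_zU=w$. Equation (7) gives

$$
Ck_j=\langle\vec k\mu|\,\partial_{k_j}\Phi\,|\vec k\mu\rangle,\qquad
\Phi=\int\frac{d^2k'}{(2\pi)^2}\,U(|\vec k-\vec k'|^2)\,\delta\big(\varepsilon-\mathcal H(\vec k')\big). \tag{A1}
$$

Without spin-orbit coupling, $\Phi$ is a scalar function $\Phi_0(h,\varepsilon)$ of $h=k^2/2$ and $\varepsilon$. Define

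$$
\mathcal D=\partial_h+\partial_\varepsilon,\qquad A=a_1^2+a_2^2,\qquad \vec J=a_1a_2\,(a_2\sigma^1,a_1\sigma^2).
$$

We claim that

$$
\Phi=\Big[\big(1+\tfrac12A\mathcal D\big)\Phi_0\Big]_{h=\mathcal H(\vec k)}
-\tfrac13(\vec k\cdot\vec J)\,\partial_h\mathcal D\Phi_0+O(\eta^4). \tag{A2}
$$

Each Taylor coefficient in this relation is linear in $U$ and involves finitely many derivatives. It therefore suffices to treat $U=e^{-tz/2}$ with $t>0$, since these functions span a dense subspace of the smooth functions on a bounded interval.

For this $U$ the integral is Gaussian. The Laplace transform of $\Phi$ is

$$
\frac{e^{-\rho h}}{2\pi(t+u)}\Big\langle e^{-\vec b(\rho\vec k+\vec Y)\cdot\vec\sigma}\Big\rangle_Y,\qquad\rho=\frac{tu}{t+u},
$$

where $\vec Y$ is a centered Gaussian vector with variance $\kappa=u-\rho$ per component. Write $B=\vec b(\vec k)\cdot\vec\sigma$. The first three moments of $\vec b(\rho\vec k+\vec Y)\cdot\vec\sigma$ are

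$$
\rho B,\qquad\rho^2B^2+\kappa A,\qquad\rho^3B^3+\rho\kappa\,(3AB-2\vec k\cdot\vec J).
$$

The average is therefore

$$
\big(1+\tfrac12\kappa A\big)e^{-\rho B}+\tfrac13\rho\kappa\,\vec k\cdot\vec J+O(\eta^4).
$$

On inverting the transform, $\rho$ becomes $-\partial_h$ and $\kappa$ becomes $\mathcal D$. This proves Eq. (A2).

The first term of Eq. (A2) is a function of $\mathcal H(\vec k)$. By the Hellmann-Feynman theorem it contributes $\Gamma v_j$ to Eq. (A1), with

$$
\Gamma=\partial_h\big(1+\tfrac12A\mathcal D\big)\Phi_0\Big|_{h=\varepsilon=\varepsilon_f}.
$$

For the second term, note that $\langle\vec k\mu|\vec J|\vec k\mu\rangle=\mu a_1^2a_2^2\,\hat k/s$ is parallel to $\vec k$. This gives Eq. (13), with

$$
\lambda=-\tfrac13(1+2h\partial_h)\,\partial_h\mathcal D\Phi_0\Big|_{h=\varepsilon=\varepsilon_f}.
$$

### 2. The difference $R_1-R_2$

Symmetrizing Eq. (7) gives

$$
R_j=\frac12\int\frac{d^2q\,d^2k}{(2\pi)^4}\,w(q^2)\,q_j^2\,
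\mathrm{tr}\big[\delta(\varepsilon-\mathcal H(\vec k))\,\delta(\varepsilon'-\mathcal H(\vec k'))\big],
$$

with $\vec k'=\vec k-\vec q$ and $\varepsilon=\varepsilon'=\varepsilon_f$. We transform in both energies, with Laplace variables $u$ and $u'$, and now set

$$
\Lambda=u+u',\qquad\rho=uu'/\Lambda,\qquad\vec X=\rho\vec q,\qquad\vec Y=u\vec k+u'\vec k' .
$$

Since $uk^2+u'k'^2=Y^2/\Lambda+\rho q^2$, the transform is

$$
\tilde R_j=\frac{1}{2\pi\Lambda}\int\frac{d^2q}{(2\pi)^2}\,w\,q_j^2\,e^{-\rho q^2/2}\,\langle\Theta\rangle_Y . \tag{A3}
$$

Here $\vec Y$ is Gaussian with variance $\Lambda$ per component, and

$$
\Theta=\tfrac12\mathrm{tr}\big[e^{-\vec P\cdot\vec\sigma}e^{\vec P'\cdot\vec\sigma}\big]
=\cosh P\cosh P'-\vec P\cdot\vec P'\,\frac{\sinh P\sinh P'}{PP'},
$$

$$
\vec P=u\vec b(\vec k)=\vec b\big(\vec X+\tfrac u\Lambda\vec Y\big),\qquad
\vec P'=-u'\vec b(\vec k')=\vec b\big(\vec X-\tfrac{u'}\Lambda\vec Y\big).
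$$

Expanding the hyperbolic functions gives

$$
\Theta=\cosh|\vec P-\vec P'|
+|\vec P\times\vec P'|^2\left[\frac16+\frac{P^2+P'^2}{60}-\frac{\vec P\cdot\vec P'}{90}\right]+O(\eta^8). \tag{A4}
$$

The first term is independent of $\vec q$, because $\vec P-\vec P'=\vec b(\vec Y)$. In the second term, $|\vec P\times\vec P'|^2=a_1^2a_2^2\,|\vec X\times\vec Y|^2$. The part of the square bracket that is even in $\vec Y$ equals

$$
\frac16+\frac{|\vec b(\vec X)|^2}{45}+\Big(\frac1{60}-\frac{\rho}{45\Lambda}\Big)|\vec b(\vec Y)|^2 .
$$

We use $|\vec b(\vec X)|^2=(\alpha^2+\beta^2)X^2+2\alpha\beta(X_1^2-X_2^2)$ and the Gaussian averages

$$
\big\langle|\vec X\times\vec Y|^2\big\rangle_Y=\Lambda X^2,\qquad
\big\langle|\vec X\times\vec Y|^2(Y_1^2-Y_2^2)\big\rangle_Y=-2\Lambda^2(X_1^2-X_2^2).
$$

It follows that $\langle\Theta\rangle_Y$ is isotropic in $\vec q$ through fourth order. Its anisotropic part at sixth order is

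$$
2\alpha\beta\,a_1^2a_2^2\cos2\varphi_q
\left[\frac{\Lambda\rho^4z^2}{45}+\frac{2\Lambda\rho^3z}{45}-\frac{\Lambda^2\rho^2z}{30}\right],
$$

where $z=q^2$ and $\varphi_q$ is the direction of $\vec q$.

Define $L[g]=(8\pi^2\Lambda)^{-1}\int_0^\infty dz\,g(z)\,e^{-\rho z/2}$. To leading order, $\tilde R_1+\tilde R_2=L[zw]$ and

$$
\tilde R_1-\tilde R_2=\alpha\beta\,a_1^2a_2^2
\left\{\frac{\Lambda\rho^4}{45}L[z^3w]+\frac{2\Lambda\rho^3}{45}L[z^2w]-\frac{\Lambda^2\rho^2}{30}L[z^2w]\right\}. \tag{A5}
$$

Integration by parts replaces each $\rho$ by $2\partial_z$ acting on the argument of $L$. Boundary terms occur only in the first two terms. They are independent of $u$ and $u'$, so their inverse transforms are supported at $\varepsilon=\varepsilon'=0$ and do not contribute.

On the diagonal $\varepsilon=\varepsilon'$, the inverse transform of $L[g]$ is $\langle g\rangle_\theta/4\pi^2$. A factor $\Lambda$ becomes $\partial_\varepsilon+\partial_{\varepsilon'}$, the derivative along that diagonal. Equation (A5) thus gives Eqs. (12) and (14).

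### 3. The trilinear term

Equation (A3) also holds for a nonlinear field, with $\vec P=u\vec b(\vec k)$ and $\vec P'=-u'\vec b(\vec k')$. Let $\vec b_1$ and $\vec b_3$ be the linear and trilinear fields. To second order,

$$
\Theta=1+\tfrac12\big|\vec b_1(\vec Y)+u\vec b_3(\vec k)+u'\vec b_3(\vec k')\big|^2 .
$$

The term $|\vec b_1(\vec Y)|^2$ is independent of $\vec q$. The terms in $\beta\gamma$ and $\gamma^2$ are invariant under rotations by $\pi/2$ and drop out of $R_1-R_2$.

The remaining term couples $\vec b_R=\alpha(-k_y,k_x)$ to $\vec b_3=\gamma(k_xk_y^2,-k_yk_x^2)$. Gaussian integration by parts in $\vec Y$ turns it into $-u\,\delta\varepsilon(\vec k)-u'\delta\varepsilon(\vec k')$, where

$$
\delta\varepsilon=-\sum_i\partial_{k_i}\vec b_R\cdot\partial_{k_i}\vec b_3=4\alpha\gamma k_xk_y=2\alpha\gamma(k_1^2-k_2^2).
$$

This is exactly the first-order effect of adding $\delta\varepsilon$ to the kinetic energy, which proves Eq. (24).

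## Appendix B: Expansion for small-angle scattering

For $j=1$ we use Eq. (9) with a multiple of the trial function

$$
\chi_\mu=\cos\varphi+\mu f(\varphi)/k_f ,
$$

where $f$ is smooth and odd under $\varphi\to\varphi+\pi$. Along a contour, $v_1\,dl/v=dk_2$. Integration by parts therefore gives

$$
(v_1,\chi)=\frac{k_f}{\pi}\,\ell,\qquad
\ell=-\frac12\sum_\mu\Big\langle\frac{k_\mu}{k_f}\sin\varphi\,\dot\chi_\mu\Big\rangle_\varphi . \tag{B1}
$$

Define $m_l(s)=\int_{-\infty}^\infty dq\,q^l\,w(q^2+4s^2)$ and $c=m_2(0)/(2\pi k_f)^3$, and write $(\chi,C\chi)=cQ$. Since $w$ decreases rapidly, scattering through any fixed angle is negligible to all orders in $1/k_f$.

*Intraband transitions.* We use the signed chord length $q$ as the integration variable, so that no derivative of $w$ at zero is needed. Expanding the rest of the integrand in $q$, the $q^2$ term contributes

$$
\frac12\sum_\mu\langle D_\mu\dot\chi_\mu^2\rangle_\varphi,\qquad D_\mu=\frac{k_f^3K}{v^3k_\mu}
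$$

to $Q$. Odd powers of $q$ integrate to zero.

The $q^4$ term is of order $k_f^{-2}$ and may be evaluated on the circle $k=k_f$ with $\chi=\cos\varphi$. The overlap $T\simeq1-q^2\dot\psi^2/4k_f^2$ contributes

$$
-\frac{m_4(0)}{4k_f^2\,m_2(0)}\langle\dot\psi^2\sin^2\varphi\rangle_\varphi .
$$

The rest of the $q^4$ term is rotationally invariant. It adds a constant $c_0/k_f^2$ that is the same for $j=1$ and $j=2$.

*Interband transitions.* Put $q=k_f(\varphi-\varphi')$. To leading order the squared momentum transfer is $q^2+4s^2$, the overlap is $q^2\dot\psi^2/4k_f^2$, and

$$
\chi_+(\varphi)-\chi_-(\varphi')=(2f-q\sin\varphi)/k_f .
$$

The contribution to $Q$ is

$$
\frac1{k_f^2}\Big\langle\dot\psi^2\Big[Gf^2+\frac{m_4(s)}{4m_2(0)}\sin^2\varphi\Big]\Big\rangle_\varphi+O(k_f^{-3}).
$$

Integration by parts gives $dm_4/ds=-12s\,m_2(s)$, and hence $[m_4(s)-m_4(0)]/4m_2(0)=3N-\frac32s^2$. Adding the two kinds of transitions, we obtain

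$$
Q=\frac12\sum_\mu\langle D_\mu\dot\chi_\mu^2\rangle_\varphi
+\frac{\big\langle\dot\psi^2\big[Gf^2+(3N-\frac32s^2)\sin^2\varphi\big]\big\rangle_\varphi+c_0}{k_f^2}+O(k_f^{-3}). \tag{B2}
$$

*The variational value.* With the trial function $(k_f/\pi c)\chi$, the first two terms of Eq. (9) equal $(k_f^2/\pi^2c)(2\ell-Q)$. We complete the square in $\dot\chi_\mu$. Equations (5) and (6) give

$$
\frac{k_\mu}{k_fD_\mu}=1-\frac{2\mu s}{k_f}+O(k_f^{-2}),
$$

$$
\frac12\sum_\mu\frac{k_\mu^2}{k_f^2D_\mu}=\frac{(K^2+3s^2)v^3}{k_f^5}
=1+\frac{4s^2+\frac32(a_1^2+a_2^2-s^2\dot\psi^2)}{k_f^2}+O(k_f^{-4}).
$$

The terms in $s^2\dot\psi^2$ cancel against those in Eq. (B2). The terms containing $f$ form the functional in Eq. (19). Choosing $f$ to be its minimizer, which is smooth and odd, we find

$$
2\ell-Q=\frac12+\frac{\langle(4s^2-3\dot\psi^2N)\sin^2\varphi\rangle_\varphi-M_1+c_1}{k_f^2}+O(k_f^{-3}), \tag{B3}
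$$

where $c_1$ is independent of $j$.

*The remainder.* We apply the same expansions to $C\chi$ itself. Relative to the scale $k_f$ of $v_1$, the residual is

$$
\frac{\mu}{k_f}\Big[-\frac{d}{d\varphi}(\dot f-2s\sin\varphi)+\dot\psi^2Gf\Big]+O(k_f^{-2}).
$$

The bracket vanishes by the Euler equation for $f$, so the relative residual is $O(k_f^{-2})$.

To bound $C^{-1}$, keep in the nonnegative form $(\chi,C\chi)$ only the intraband transitions with $|\varphi-\varphi'|<q_0/k_f$, for a fixed $q_0$. Their kernel is bounded below by a positive constant. For every integer $l\ne0$,

$$
\int_{|\theta|<q_0/k_f}(1-\cos l\theta)\,d\theta\ \ge\ \mathrm{const}\times k_f^{-3}.
$$

Thus $\|C^{-1}\|=O(1/c)$ on odd functions, and the last term of Eq. (9) is of relative order $k_f^{-4}$.

Equation (B3) therefore gives $\sigma_{11}$, up to the factor $e^2k_f^2/\pi^2c$. The same calculation gives $\sigma_{22}$, with $\cos^2\varphi$ and $M_2$ in place of $\sin^2\varphi$ and $M_1$. Subtracting, and using $\langle s^2\cos2\varphi\rangle_\varphi=\alpha\beta$, we obtain Eq. (18).
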